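\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{A short proof that dense sets can avoid large sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Dahia, Marciano and Souza: with high probability, a random subset of $[n]$ of density $\delta$ contains no sumset $A+B$ in which both summands have at least $(3+o(1))\log n/\log(1/\delta)$ elements. The proof uses only linear algebra and elementary probability. It gives the constant $2$ in place of $3$, and it applies whenever $n^{-\alpha}\le\delta\le 1-(\log n)^{-1/5}$, for an $\alpha>0$ determined by the error term.
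\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every set of natural numbers with positive upper density contains a sumset
\[
A+B=\{a+b : a\in A,\ b\in B\}
\]
of two infinite sets. This was conjectured by Erd\H{o}s and proved by Moreira, Richter and Robertson~\cite{MRR}. In a finite version of the problem, one asks for the largest integer $\phi(\delta,n)$ such that each subset of $[n]=\{1,\dots,n\}$ with at least $\delta n$ elements contains the sum of two subsets of $[n]$ of size $\phi(\delta,n)$. Kra, Moreira, Richter and Robertson~\cite[Conjecture~4.10]{KMRR} predicted that $\phi(\delta,n)$ has order $\log n$ for fixed $0<\delta<1$.

Both halves of this prediction are now known. Hern\'andez and Hetzel~\cite{HH} proved the lower bound $(1-o(1))\log n/\log(1/\delta)$, and Dahia, Marciano and Souza~\cite[Theorem~1.1]{DMS} proved the upper bound $(3+o(1))\log n/\log(1/\delta)$. Our purpose is to give a much simpler proof of the upper bound, in the following form.

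\begin{theorem}\label{thm:main}
Given $0<\gamma\le1$, there is $\alpha>0$ with the following property. If $n$ is large enough in terms of $\gamma$ and
\begin{equation}\label{eq:range}
n^{-\alpha}\le\delta\le1-(\log n)^{-1/5},
\end{equation}
then some $S\subset[n]$ with $|S|\ge\delta n$ contains no sumset $A+B$ with $A,B\subset\ZZ$ and
\begin{equation}\label{eq:large}
\min\{|A|,|B|\}\ge\frac{(2+\gamma)\log n}{\log(1/\delta)}.
\end{equation}
\end{theorem}

This contains the theorem of~\cite{DMS}, which has $3+\gamma$ in \eqref{eq:large} and assumes $\delta\le1-c$ for a fixed $c>0$. Together with the lower bound of~\cite{HH}, it determines $\phi$ up to a factor of $2$.

\begin{corollary}\label{cor:phi}
For each fixed $0<\delta<1$, as $n\to\infty$,
\[
\frac{1-o(1)}{\log(1/\delta)}\le\frac{\phi(\delta,n)}{\log n}\le\frac{2+o(1)}{\log(1/\delta)}.
\]
\end{corollary}

As in~\cite{DMS}, the set $S$ is \emph{$\delta$-random}: the events $x\in S$, for $x\in[n]$, are independent and have probability $\delta$. We thus also recover \cite[Theorem~1.3]{DMS}.

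\begin{theorem}\label{thm:random}
Given $0<\gamma\le1$, there is $0<\alpha\le 1/2$ with the following property. If $n$ is large enough in terms of $\gamma$ and $\delta$ satisfies \eqref{eq:range}, then the probability that a $\delta$-random subset of $[n]$ contains a sumset $A+B$ satisfying \eqref{eq:large} is at most $n^{-\gamma/10}$.
\end{theorem}

Results of this kind go back to work on cliques in random Cayley sum graphs, where $A=B$. For $\delta=1/2$, Green~\cite{Green} found the order of the clique number, and Green and Morris~\cite{GM} found its asymptotics. Densities tending to $1$ were treated by Campos, Dahia and Marciano~\cite{CDM}, Nenadov~\cite{Nenadov}, and Alon and Pham~\cite{AP}.

The main obstacle comes from $k$-element sets $A$ and $B$ with $|A+B|=O(k)$. The subsets of $[2k]$ alone contribute at least $\binom{2k}{k}^2\delta^{4k}$ to the expected number of pairs with $A+B\subset S$, and this is exponentially large for fixed $\delta>1/2$. The remedy used in~\cite{CDM,DMS}, which we also adopt, is to take the union bound over \emph{fingerprints}, that is, over sums $A'+B'$ of suitable small subsets $A'\subset A$ and $B'\subset B$. To find and count these, the authors of~\cite{DMS} combine a theorem of Bollob\'as, Leader and Tiba~\cite{BLT}, a version of Chang's quantitative Fre\u{\i}man theorem~\cite{Chang}, the Pl\"unnecke--Ruzsa inequality, and Ruzsa's asymmetric Fre\u{\i}man lemma~\cite{Ruzsa}. Two further ranges of $|A+B|$ are handled with Green's counting theorems and with Ruzsa's covering lemma.

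The work closest to ours in method is that of Joos, Larkin and Mattos~\cite{JLM}. They replace Fre\u{\i}man's lemma by an $\ell^2$ argument \cite[Lemma~2.2]{JLM}, and show that for prime $n$ there are at most $(Cm/k)^{2k}n^{2m/k}$ pairs of disjoint $k$-sets in $\ZZ/n\ZZ$ with $m$ sums, where $C$ is absolute \cite[Theorem~2.1]{JLM}. The constant $3$ in~\cite{DMS} arises only from very large sumsets, so inserting this count into that proof would already give the constant $2$. The count does not, however, overcome the obstacle at $m=O(k)$.

Our main observation is that the $\ell^2$ argument is robust. It bounds the Fre\u{\i}man dimension of any $F\subset A+B$ that contains most of every translate $a+B$ and $A+b$, and the bound is in terms of $|F|$ alone. A fingerprint therefore only has to capture the popular sums, which a random sample does. We never need to compare its size with that of the full sumset, or to place it in a generalized progression, and a single union bound covers sumsets of all sizes.

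We prove the dimension bound in Section~\ref{sec:rank}, construct the fingerprints in Section~\ref{sec:fingerprints}, and count them in Section~\ref{sec:count}. The two theorems are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} discusses the remaining gap. The proofs of the theorems quote no result from additive combinatorics.

\section{A set containing most sums has low rank}\label{sec:rank}

In this section we bound the number of parameters needed to describe a set that contains most sums of $A$ and $B$. For a finite set $F\subset\ZZ$, let $\Hom(F)$ be the vector space of \emph{Fre\u{\i}man homomorphisms} $h\colon F\to\RR$, that is, of functions satisfying
\[
h(x_1)+h(x_2)=h(x_3)+h(x_4)\qquad\text{whenever}\qquad x_1+x_2=x_3+x_4.
\]
The \emph{rank} of $F$ is $\rk(F)=\dim\Hom(F)$. It is one more than the usual Fre\u{\i}man dimension.

\begin{lemma}\label{lem:rank}
Let $A,B\subset\ZZ$ have size $\ell$, let $F\subset A+B$, and let $0\le D<\ell/3$. Suppose that each of the sets $a+B$ and $A+b$, for $a\in A$ and $b\in B$, has at most $D$ elements outside $F$. Then
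\[
\rk(F)\le\frac{2|F|}{\ell-2D}.
\]
\end{lemma}

The case $D=0$ is essentially the balanced bipartite case of \cite[Lemma~2.2]{JLM}, and we adapt that proof, in dual form. The idea is that no homomorphism can put much of its $\ell^2$ mass on a single sum, which forces the space of homomorphisms to be small.

\begin{proof}
Call $a\in A$ and $b\in B$ \emph{partners} if $a+b\in F$, and let $h\in\Hom(F)$. We first find $f\colon A\to\RR$ and $g\colon B\to\RR$ such that
\begin{equation}\label{eq:split}
\sum_{a\in A}f(a)=0\qquad\text{and}\qquad h(a+b)=f(a)+g(b)\quad\text{for all partners }a,b.
\end{equation}
As $3D<\ell$, any three elements of $A$ have a common partner. For $a,a'\in A$, put $\Delta(a,a')=h(a+b)-h(a'+b)$, where $b$ is a common partner of $a$ and $a'$. This does not depend on $b$, because $h$ is a homomorphism. Fix $a_0\in A$. Using a common partner of $a$, $a'$ and $a_0$, we see that $\Delta(a,a')=f(a)-f(a')$ for $f(a)=\Delta(a,a_0)$, and we may subtract a constant from $f$ to make its sum zero. Now $h(a+b)-f(a)$ takes the same value for all partners $a$ of $b$. Calling this value $g(b)$ gives \eqref{eq:split}.

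Let $N=\sum_a f(a)^2+\sum_b g(b)^2$. Since $f$ sums to zero,
\begin{equation}\label{eq:all}
\sum_{(a,b)\in A\times B}\big(f(a)+g(b)\big)^2=\ell N.
\end{equation}
If $E\subset A\times B$ has at most $d$ pairs in each row and each column, then the inequality $(u+v)^2\le2u^2+2v^2$ gives
\begin{equation}\label{eq:sparse}
\sum_{(a,b)\in E}\big(f(a)+g(b)\big)^2\le2dN.
\end{equation}
For $x\in F$, let $\rho(x)\ge1$ be the number of pairs $(a,b)\in A\times B$ with $a+b=x$, and give $\Hom(F)$ the Euclidean norm $\|h\|^2=\sum_{x\in F}\rho(x)h(x)^2$. By \eqref{eq:split}, $\|h\|^2$ is the contribution of the partners to \eqref{eq:all}. Applying \eqref{eq:sparse} to the other pairs, with $d=D$, we get $\|h\|^2\ge(\ell-2D)N$. Applying it to the pairs with a given sum $x\in F$, with $d=1$, we get $\rho(x)h(x)^2\le2N$. Hence
\begin{equation}\label{eq:flat}
\rho(x)h(x)^2\le\frac{2\|h\|^2}{\ell-2D}\qquad\text{for all }h\in\Hom(F)\text{ and }x\in F.
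\end{equation}

Finally, let $h_1,\dots,h_r$ be an orthonormal basis of $\Hom(F)$, and let $K(x)=\sum_ih_i(x)^2$. For fixed $x\in F$, the function $h=\sum_ih_i(x)h_i$ satisfies $h(x)=\|h\|^2=K(x)$, so \eqref{eq:flat} yields $\rho(x)K(x)\le2/(\ell-2D)$. Therefore
\[
r=\sum_{i=1}^r\|h_i\|^2=\sum_{x\in F}\rho(x)K(x)\le\frac{2|F|}{\ell-2D}.\qedhere
\]
\end{proof}

\section{Every sumset contains a fingerprint}\label{sec:fingerprints}

We next find, inside any sum of two $k$-sets, a sumset that has low rank and is much larger than its summands.

\begin{lemma}\label{lem:fingerprint}
For every $\eps>0$ there is $k_0\ge2$ such that the following holds. If $A,B\subset\ZZ$ have size $k\ge k_0$, then there are $A'\subset A$ and $B'\subset B$ for which $F=A'+B'$ satisfies
\begin{equation}\label{eq:fingerprint}
|F|\ge\frac k2,\qquad|A'|+|B'|\le\frac{8|F|}{k^{1/5}}\qquad\text{and}\qquad\rk(F)\le\frac{(2+\eps)|F|}{k}.
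\end{equation}
\end{lemma}

We discard the few elements that take part in many unpopular sums, and then sample from the rest. Capturing popular sums by random sampling is a standard device; see, for example,~\cite{AP}.

\begin{proof}
If $|A+B|\ge k^{6/5}$, take $A'=A$ and $B'=B$, and apply Lemma~\ref{lem:rank} with $D=0$. We may therefore assume that $|A+B|<k^{6/5}$. Put $D=k^{9/10}$.

Start with $A^*=A$ and $B^*=B$. Call a sum \emph{rare} if it has fewer than $\sqrt k$ representations $a+b$ with $(a,b)$ in the current set $A^*\times B^*$. As long as some translate $a+B^*$ with $a\in A^*$, or $A^*+b$ with $b\in B^*$, contains more than $D$ rare sums, delete that $a$ or $b$ from its set, and delete an arbitrary element from the other set.

Each step destroys more than $D$ representations of sums that are rare at that moment. Once a sum is rare, it has fewer than $\sqrt k$ representations left to lose. The number of steps is thus at most $\sqrt k\,|A+B|/D\le k^{4/5}$. At the end, $A^*$ and $B^*$ have a common size $\ell\ge k-k^{4/5}$, and each of the translates above contains at most $D$ rare sums.

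Now choose $A'\subset A^*$ and $B'\subset B^*$ by keeping each element with probability $k^{-1/5}$, all choices being independent. Distinct representations of a sum use distinct elements of $A^*$ and distinct elements of $B^*$. So a sum that is not rare lies outside $F=A'+B'$ with probability at most
\[
\big(1-k^{-2/5}\big)^{\sqrt k}\le\exp\big(-k^{1/10}\big).
\]
By Markov's inequality, $|A'|+|B'|\le4k^{4/5}$ with probability at least $1/2$. Since $k^{6/5}\exp(-k^{1/10})<1/2$ for large $k$, we can fix an outcome in which $|A'|+|B'|\le4k^{4/5}$ and $F$ contains every sum that is not rare.

For large $k$, we then have $|F|\ge\ell-D\ge k/2$, which gives the first two claims in \eqref{eq:fingerprint}. Moreover, $F\subset A^*+B^*$ and $D<\ell/3$, so Lemma~\ref{lem:rank} applies to $A^*$, $B^*$ and $F$. It gives the third claim, because $\ell-2D\ge k-3k^{9/10}\ge 2k/(2+\eps)$ for large $k$.
\end{proof}

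\section{Counting sumsets of low rank}\label{sec:count}

It remains to count the fingerprints. We use the usual linear-algebraic count of Fre\u{\i}man isomorphism classes (see Konyagin and Lev~\cite{KL} and Green~\cite[Lemma~11]{Green}), taking the elements of the summands as the variables.

\begin{lemma}\label{lem:count}
Let $n,t\in\NN$ and $r\ge0$. At most $t^{16t}n^r$ sets $F\subset[n]$ have rank at most $r$ and are the sum of two non-empty sets of at most $t$ integers each.
\end{lemma}

\begin{proof}
For each such $F$, list the two summands, with repetitions if necessary, as a vector $z=(a_1,\dots,a_t,b_1,\dots,b_t)$. For $u=(i,j)\in[t]^2$, put $s_u(z)=a_i+b_j$, so that $F=\{s_u(z):u\in[t]^2\}$. Let $\mathcal L$ be the set of the at most $t^8$ linear forms
\[
s_{u_1}+s_{u_2}-s_{u_3}-s_{u_4}
\]
on $\RR^{2t}$, and let the \emph{type} of $z$ be the set $T$ of forms in $\mathcal L$ that vanish at $z$. Then $T=\mathcal L\cap\operatorname{span}(T)$, and $\operatorname{span}(T)$ is spanned by a list of $2t$ members of $\mathcal L$. So there are at most $t^{16t}$ types.

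Fix one of our sets $F$, with vector $z$, and let $F'$ be any of our sets whose vector $z'$ has the same type. The map $s_u(z)\mapsto s_u(z')$ is well defined, since $2s_u-2s_v\in\mathcal L$ for all $u$ and $v$. It belongs to $\Hom(F)$, by the definition of type, and its image is $F'\subset[n]$. The evaluations at points of $F$ span the dual of $\Hom(F)$, so there are $\rk(F)\le r$ points of $F$ whose images determine any member of $\Hom(F)$. Each type therefore accounts for at most $n^r$ sets $F'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:random} and Theorem~\ref{thm:main}}\label{sec:proof}

We now take a union bound over the fingerprints.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $k_0$ be given by Lemma~\ref{lem:fingerprint} for $\eps=\gamma/2$, and put
\[
\alpha=\frac1{k_0}\qquad\text{and}\qquad k=\left\lceil\frac{(2+\gamma)\log n}{\log(1/\delta)}\right\rceil.
\]
Then $\delta\le n^{-(2+\gamma)/k}$. By \eqref{eq:range} and $\log(1/\delta)\ge1-\delta$, we also have $k_0\le k\le4(\log n)^{6/5}$.

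Let $\mathcal F_m$ be the family of $m$-element sets $F\subset[n]$ that can be written as $A'+B'$ so that \eqref{eq:fingerprint} holds. Suppose that the random set $S$ contains a sumset $A+B$ satisfying \eqref{eq:large}. Applying Lemma~\ref{lem:fingerprint} to $k$-element subsets of $A$ and $B$, we see that $S$ contains a member of $\mathcal F_m$ for some $k/2\le m\le k^2$.

For such $m$, let $t=\lfloor8m/k^{1/5}\rfloor$. Since $k^{4/5}\le4(\log n)^{24/25}$, for large $n$ we have
\[
16t\log t\le\frac mk\cdot128k^{4/5}\log(8k^2)\le\frac mk\cdot\frac\gamma4\log n.
\]
Lemma~\ref{lem:count}, with $r=(2+\gamma/2)m/k$, therefore gives $|\mathcal F_m|\le n^{(2+3\gamma/4)m/k}$. It follows that the probability in question is at most
\[
\sum_{k/2\le m\le k^2}|\mathcal F_m|\,\delta^m\le\sum_{k/2\le m\le k^2}n^{-\gamma m/(4k)}\le k^2n^{-\gamma/8}\le n^{-\gamma/10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
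Take $\alpha\le1/2$ from Theorem~\ref{thm:random}, and let $S\subset[n]$ be $\delta$-random. The binomial variable $|S|$ has mean $\delta n$ and variance $n\delta(1-\delta)\ge\sqrt n\,(\log n)^{-1/5}$, which tends to infinity. By the central limit theorem, $|S|\ge\delta n$ with probability $1/2+o(1)$, uniformly in the range \eqref{eq:range}. For large $n$ this exceeds $n^{-\gamma/10}$, so some outcome has $|S|\ge\delta n$ and contains no sumset satisfying \eqref{eq:large}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constant $2$ in our theorems is the constant in Lemma~\ref{lem:rank}, and it cannot be lowered there. Indeed, if $A$ and $B$ are disjoint sets of $\ell$ powers of $10$, then $|A+B|=\ell^2$ and every function $a+b\mapsto f(a)+g(b)$ is a Fre\u{\i}man homomorphism, so $\rk(A+B)\ge2\ell-1$. Dahia, Marciano and Souza~\cite[Section~6]{DMS} point out that $2$ is also the best constant one can hope for from a $\delta$-random set. The following question of Kra, Moreira, Richter and Robertson is not settled by our argument.

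\begin{question}[{\cite[Question~4.11]{KMRR}}]
For fixed $0<\delta<1$, does $\phi(\delta,n)/\log n$ converge as $n\to\infty$, and to what value?
\end{question}

By Corollary~\ref{cor:phi}, all limit points lie between $1/\log(1/\delta)$ and $2/\log(1/\delta)$. Narrowing this interval seems to call for either a better lower bound or a different construction.

\end{document}
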